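\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand*{\C}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\T}{\mathbb T}
\newcommand*{\B}{\mathbb B}
\newcommand*{\cM}{\mathcal M}
\newcommand*{\cS}{\mathcal S}
\newcommand*{\cT}{\mathcal T}
\newcommand*{\cD}{\mathcal D}
\newcommand*{\ot}{\otimes}
\newcommand*{\bt}{\boxtimes}
\newcommand*{\la}{\langle}
\newcommand*{\ra}{\rangle}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TL}{TL}

\begin{document}
\title[Braided free orthogonal quantum groups]{Braided free orthogonal quantum groups over arbitrary compact quantum groups}
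\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a braided free orthogonal quantum group to any non-degenerate tensor on a finite-dimensional Yetter--Drinfeld module over any compact quantum group. We determine its irreducible representations and fusion rules. They are governed by Temperley--Lieb algebras whose parameters range exactly over $\{1,\sqrt2,\sqrt3\}\cup[2,\infty)$. We classify these quantum groups up to monoidal equivalences that preserve the base and the fundamental representation. For the usual braidings over the circle, we classify them up to arbitrary monoidal equivalence.
\end{abstract}

\keywords{braided quantum group, free orthogonal quantum group, fusion rules, Temperley--Lieb algebra, monoidal equivalence}
\maketitle

\section{Introduction}

A free orthogonal quantum group is the universal compact quantum group that acts on a finite-dimensional Hilbert space $V$ and fixes a non-degenerate vector $\omega\in V\ot V$ (see \cite{VDW}). Meyer and Roy \cite{MR} have defined braided analogues over the circle group $\T$. They start with a representation $\pi$ of $\T$ on $V$ and a parameter $\zeta\in\T$. They require $\omega$ to be homogeneous of some degree $d$, and its coefficient matrix $F$ to satisfy
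\begin{equation}\label{eq:MR}
\overline FF=c\cdot\pi(\zeta^d)\qquad\text{for some }c\in\C^\times.
\end{equation}
In this article, we replace $\T$ by an arbitrary compact quantum group $H$, and we drop both the homogeneity of $\omega$ and condition \eqref{eq:MR}.

All representations will be finite-dimensional and unitary, and all monoidal equivalences unitary. We call the morphisms in $\Rep H$ \emph{equivariant} operators. A \emph{Yetter--Drinfeld module}, briefly YD-module, is a representation $V$ of $H$ with equivariant unitaries $\sigma_{U,V}\colon U\ot V\to V\ot U$ that are natural in $U\in\Rep H$ and satisfy $\sigma_{U\ot U',V}=(\sigma_{U,V}\ot1)(1\ot\sigma_{U',V})$. A \emph{YD-map} is an equivariant operator compatible with $\sigma$. Our data is a YD-module $V\ne0$ and a set $\Omega\subseteq V\ot V$, for instance a single vector. We only assume that $\Omega$ is \emph{non-degenerate}: there is no proper subspace $V_0\subset V$ with $\Omega\subseteq V_0\ot V$ or $\Omega\subseteq V\ot V_0$. Degenerate sets give no further quantum groups (see Remark~\ref{rem:degenerate}).

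We describe a \emph{braided compact quantum group over $H$} through its bosonisation, which has the same representations (see \cite{Radford,Majid,MRW}). This is a compact quantum group $G$ with Hopf $^*$-homomorphisms $\Pol(H)\to\Pol(G)\to\Pol(H)$ whose composite is the identity. So $\Rep H$ is a full subcategory of $\Rep G$. The word \emph{intertwiner} will refer to $G$. For $Y\in\Rep G$, let $Y^0$ be the largest subrepresentation that belongs to $\Rep H$. Its elements are the vectors \emph{fixed} by the braided quantum group. A \emph{YD-representation} on $V$ is a representation $t$ of $G$ that restricts to the given representation of $H$ and for which all $\sigma_{U,V}$ are intertwiners. The braided free orthogonal quantum group $A_o(V,\Omega)$ is the universal one with a YD-representation $t$ on $V$ such that $\Omega\subseteq(t\ot t)^0$. For $H=\T$ with generating character $z$, the choice $\sigma_{z,V}=\pi(\zeta^{-1})$ gives the setting of \cite{MR}.

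We now extract some linear algebra from $(V,\Omega)$. If $Y$ is a YD-module and $T\colon U\to U'$ is any linear map between representations of $H$, put
\[
1_Y\bt T=\sigma_{U',Y}(T\ot1)\sigma_{U,Y}^*,\qquad S\bt T=(S\ot1)(1_Y\bt T)
\]
for linear maps $S$ defined on $Y$. We view vectors as operators on $\C$ and let
\[
\kappa(w,w')=(w^*\ot1_V)(1_V\bt w')\in\B(V)\qquad\text{for }w,w'\in V\ot V.
\]
A subspace $\cS\subseteq\B(Y,Y')$ is \emph{$H$-stable} if it is a subrepresentation of $\B(Y,Y')\cong Y'\ot\overline Y$. It is \emph{stable} if, in addition, $\sigma_{U,Y'}^*(\cS\ot1)\sigma_{U,Y}\subseteq\B(U)\ot\cS$ for all $U$. Products of subspaces always mean linear spans. Let $(A,W)$ be the smallest pair of a stable unital $^*$-subalgebra $A\subseteq\B(V)$ and a YD-submodule $W\subseteq V\ot V$ with
\begin{equation}\label{eq:closure}
\Omega\subseteq W,\qquad (A\bt A)W\subseteq W,\qquad\kappa(W,W)\subseteq A.
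\end{equation}
It is reached from $\Omega$ in finitely many steps. In the setting of \cite{MR}, we have $\kappa(\omega,\omega)=(\overline FF)^\top\pi(\zeta^{-d})$. So \eqref{eq:MR} says that $A=\C$ and $W=\C\omega$.

Write $V^k=V^{\ot k}$ and $A_k=A\bt\dots\bt A\subseteq\B(V^k)$. Let $e$ be the projection onto $W$, and let $p$ be the smallest central projection of $A_2$ with $pe=e$. Let $e_i$ and $p_i$ be their copies on the legs $i,i+1$ of $V^k$, and let $f_k=1-(e_1\vee\dots\vee e_{k-1})$. Let $Z_k$ be the algebra of central elements of $A_k$ that are YD-maps. We call the minimal projections $\alpha$ of $Z_1$ \emph{colours}. We will see that $(\alpha\ot1)p=(1\ot\bar\alpha)p$ for an involution $\alpha\mapsto\bar\alpha$. The \emph{parameter} of $\alpha$ is
\[
\delta_\alpha=\|(\alpha\ot1\ot1)e_1e_2\|^{-1}.
\]

\begin{theorem}\label{the:parameter}
The parameters satisfy $\delta_\alpha=\delta_{\bar\alpha}\in\{1,\sqrt2,\sqrt3\}\cup[2,\infty)$. Every number in this set occurs.
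\end{theorem}

We define the \emph{level} of $\alpha$ to be $1$, $2$, $4$ or $\infty$ in these four cases.

Let $\cM_k$ be the category of finite-dimensional $H$-equivariant Hilbert $A_k$-modules. We write its objects as pairs $N=(U,P)$, where $U\in\Rep H$ and $P\in\B(U)\ot A_k$ is an equivariant projection. The morphisms $(U,P)\to(U',P')$ are the equivariant elements of $P'(\B(U,U')\ot A_k)P$. This semisimple category depends only on $A$. The subspace
\[
r(N)=P(U\ot f_kV^k)
\]
is a representation of $A_o(V,\Omega)$. There are exterior products $\bt\colon\cM_k\times\cM_l\to\cM_{k+l}$. There are also contractions $c_i\colon\cM_k\to\cM_{k-2}$, which compress $P$ to $e_iV^k\cong W\ot V^{k-2}$; see \eqref{eq:operations}.

Call $N\ne0$ \emph{homogeneous} if each $p_i$, and each colour placed in any leg, acts on $N$ by $0$ or $1$. Simple modules are homogeneous. Each leg of such a module has a colour. The legs $i,i+1$ are \emph{linked} if $p_i$ acts by $1$. A \emph{run} is a maximal interval of consecutively linked legs. Its colours alternate between some $\alpha$ and $\bar\alpha$, so it has a parameter and a level. Call $N$ \emph{admissible} if no run has more legs than its level.

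For trivial $H$, Banica \cite{BanicaO} found the fusion rules of $\mathrm{SU}(2)$ under condition \eqref{eq:MR}, and Bichon, De Rijdt and Vaes \cite{BDV} determined the monoidal equivalence classes. Wang \cite{Wang} reduced general $\omega$ to free products of these quantum groups and the free unitary ones, whose fusion rules are in \cite{BanicaU}. Meyer and Roy \cite[Theorems 1.8 and 1.9]{MR} extended \cite{BanicaO,BDV} to their braided quantum groups. Habbestad and Neshveyev \cite{HN} recognised these as transmutations and generalised them to compact Abelian groups with a bicharacter. Nguyen \cite{Nguyen} has extended transmutation, and the resulting monoidal equivalences, to cogroupoids. Braided free unitary quantum groups are studied in \cite{BJR,HN}. These braided results proceed by reduction to an unbraided quantum group. We use no such reduction, and the following theorem holds for all $H$, $V$ and $\Omega$.

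\begin{theorem}\label{the:fusion}
For a simple module $N\in\cM_k$, the representation $r(N)$ is irreducible if $N$ is admissible, and zero otherwise. Every irreducible representation of $A_o(V,\Omega)$ arises in this way from a unique $k\ge0$ and a unique isomorphism class of $N$.

Let $N\in\cM_k$ and $N'\in\cM_l$ be simple and admissible. Put $K_0=N\bt N'$ and $K_{j+1}=c_{k-j}K_j$. Then
\begin{equation}\label{eq:fusion}
r(N)\ot r(N')\cong\bigoplus_{j=0}^{\min(k,l)}r(K_j'),
\end{equation}
where $K_j'$ is defined as follows. For $j<\min(k,l)$, let $a_j$ and $\ell_j$ be the length and the level of the run of $N$ through the leg $k-j$. Let $b_j$ be the number of legs $\ge j+1$ in the run of $N'$ through the leg $j+1$. If $j<\min(k,l)$ and $a_j+b_j>\ell_j$, then $K_j'=(1-p_{k-j})K_j$. In all other cases, $K_j'=K_j$.
\end{theorem}

If all parameters are at least $2$, then all simple modules are admissible and $K'_j=K_j$. If also $A=\C$, then $\cM_k=\Rep H$ and $K_j=N\ot N'\ot W^{\ot j}$. For $H=\T$, this is the fusion rule of \cite{MR}. The parameters $\sqrt2$ and $\sqrt3$ appear over the groups $\Z/2$ and $\Z/3$. The smallest such example has the Kac--Paljutkin quantum group as its bosonisation (see Example~\ref{exa:cyclic}).

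We turn to monoidal equivalence. Let $(V',\Omega')$ be another datum over $H$. An \emph{isomorphism} $(A,W)\cong(A',W')$ consists of an equivariant $^*$-isomorphism $\varphi\colon A\to A'$ compatible with the maps $a\mapsto\sigma^*(a\ot1)\sigma$, and a unitary YD-map $\psi\colon W\to W'$ with $\psi((a\bt b)w)=(\varphi(a)\bt\varphi(b))\psi(w)$. It identifies the two sets of colours.

\begin{theorem}\label{the:equivalence}
For any isomorphism $(\varphi,\psi)$, there are scalars $\lambda_\alpha$ with
\[
\kappa(\psi w,\psi w')=\lambda_\alpha\varphi(\kappa(w,w'))\qquad\text{for }w\in(\alpha\ot1)W,\ w'\in W.
\]
They satisfy $|\lambda_\alpha|=\delta_\alpha/\delta'_\alpha$ and $\lambda_{\bar\alpha}=\overline{\lambda_\alpha}$. The following are equivalent:
\begin{enumerate}
\item there is a monoidal equivalence between $A_o(V,\Omega)$ and $A_o(V',\Omega')$ that is the identity on $\Rep H$ and maps $(t,\sigma)$ to $(t',\sigma)$;
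\item there is an isomorphism $(A,W)\cong(A',W')$ with $\delta_\alpha=\delta'_\alpha$ for all $\alpha$ and with $\lambda_\alpha>0$ whenever $\alpha=\bar\alpha$.
\end{enumerate}
\end{theorem}

So, apart from $(A,W)$, there is only one parameter for each pair $\{\alpha,\bar\alpha\}$ and one sign for each self-conjugate colour. Over the circle, we can also treat equivalences that do not respect $H$ or $t$.

\begin{theorem}\label{the:circle}
Let $H=\T$ and $\sigma_{z,V}=\pi(\zeta^{-1})$, and let $\Omega$ be any non-degenerate set. There are a finite set $I$ with an involution and irreducible representations $t_\alpha$, $\alpha\in I$, with $\overline{t_\alpha}\cong z^{-d_\alpha}\ot t_{\bar\alpha}$, such that the following holds. Here $d_\alpha\in\{0,1\}$, and $d_\alpha=0$ if $\alpha\ne\bar\alpha$.
\begin{enumerate}
\item The irreducible representations $r(m,x)$ are labelled by $m\in\Z$ and the words $x$ in $I$ without a subword $\alpha\bar\alpha$ for which $\dim t_\alpha=1$. Put $r(m,x)=0$ for all other words. Extend $d$ additively and the involution antimultiplicatively to words. Then
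\[
r(m,x)\ot r(n,y)\cong\bigoplus_{x=x'v,\ y=\bar vy'}r(m+n+d(v),x'y').
\]
\item Let $\delta_\alpha$ be the quantum dimension of $t_\alpha$, and let $\varepsilon_\alpha$ be its Frobenius--Schur sign if it is self-conjugate. Two such quantum groups, for possibly different $\zeta$, are monoidally equivalent if and only if they have the same three multisets
\[
\{\varepsilon_\alpha\delta_\alpha:\alpha=\bar\alpha,\ d_\alpha=0\},\quad
\{\delta_\alpha:\alpha=\bar\alpha,\ d_\alpha=1\},\quad
\{\delta_\alpha:\alpha\ne\bar\alpha\}.
\]
\end{enumerate}
\end{theorem}

The quantum groups of \cite{MR} have $|I|=1$. Theorem~\ref{the:circle} shows that the theorems there need $\dim V\ge2$. It also shows that for odd $d$, the parameter $q$ in \cite[Theorem 1.9]{MR} is unique only up to sign. This agrees with Mrozinski's classification in type $\mathrm{GL}(2)$ \cite{Mrozinski}.

\section{The universal property}\label{sec:universal}

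We use the basic theory of compact quantum groups and rigid $\mathrm C^*$-tensor categories as in \cite{NT}. The YD-modules form such a category, the unitary Drinfeld centre of $\Rep H$, and $\sigma$ is a braiding on it. Since $\Rep H\subseteq\Rep G$ is closed under subobjects, tensor products and conjugates,
\begin{equation}\label{eq:fixed}
(U\ot Y\ot U')^0=U\ot Y^0\ot U'\qquad\text{for }U,U'\in\Rep H.
\end{equation}
Hence the fixed vectors of a YD-representation form a YD-submodule. The \emph{left support} of a subspace $X\subseteq Y\ot Y'$ is the smallest $Y_0$ with $X\subseteq Y_0\ot Y'$. The right support is defined similarly. By Frobenius reciprocity, the supports of a subrepresentation or YD-submodule are again of this kind.

\begin{proposition}\label{pro:exists}
The universal braided compact quantum group $A_o(V,\Omega)$ exists. There is $U\in\Rep H$ with $\bar t\subseteq t\ot U\cong U\ot t$, and hence $t\subseteq\bar t\ot\overline U$.
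\end{proposition}

\begin{proof}
Let $W_0$ be the YD-submodule generated by $\Omega$. A YD-representation fixes $\Omega$ if and only if it fixes $W_0$. Consider words in the representations of $H$ and a letter $t$ with Hilbert space $V$. Take the tensor $^*$-category of operators between these words generated by the morphisms of $\Rep H$, the maps $\sigma_{U,V}\colon U\ot t\to t\ot U$ and the inclusion $W_0\to t\ot t$. Complete it under direct sums and subobjects.

We claim that $t$ has a conjugate. Let $Y=t\ot\overline{W_0}$ and $Y'=\overline{W_0}\ot t$. Solutions of the conjugate equations for $W_0$ give morphisms $\xi\colon\C\to t\ot Y$ and $\xi'\colon\C\to Y'\ot t$. Since $W_0$ has full supports, $\xi$ induces an injection $V^*\to Y$ and $\xi'^*$ induces a surjection $Y'\to V^*$. Their composite is the morphism $T=(\xi'^*\ot1)(1\ot\xi)$. Its range $Y_0$ is a subobject of dimension $\dim V$, and $\xi\in V\ot Y_0$. Choose a morphism $T^+\colon Y_0\to Y'$ with $TT^+=1$. Then $\xi$ and $\xi'^*(T^+\ot1)$ satisfy one zigzag equation. The other follows because $\dim Y_0=\dim V$. So $Y_0$ is conjugate to $t$.

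By Woronowicz's duality theorem \cite{Woronowicz}, our category is $\Rep G$ for a compact quantum group $G$. All generators are equivariant. So we get tensor functors $\Rep H\to\Rep G\to\Rep H$ that preserve Hilbert spaces and compose to the identity. They make $G$ a braided compact quantum group. If $G'$ has a YD-representation $t'$ on $V$ that fixes $\Omega$, then all generators are intertwiners for $G'$. This gives a unique Hopf $^*$-homomorphism $\Pol(G)\to\Pol(G')$ over $H$ with $t\mapsto t'$.
\end{proof}

From now on, $G$ is this quantum group. Suppose $H=\T$, $\sigma_{z,V}=\pi(\zeta^{-1})$, and $\Omega=\{\omega\}$ with $\omega$ of degree $d$. In a basis of vectors of degrees $d_i$, our relations are $zt_{ij}=\zeta^{d_i-d_j}t_{ij}z$ and $\sum_{k,l}t_{ik}t_{jl}\omega_{kl}=\omega_{ij}z^d$. Since $t$ is unitary, they are equivalent to the presentation of the bosonisation in \cite[Section 3]{MR}.

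\begin{remark}\label{rem:degenerate}
For degenerate $\Omega$, there need not be a universal object. Suppose there is one. Let $R,\overline R$ solve the conjugate equations for its fundamental representation $t$, and equip $\bar t$ with the conjugate YD-structure. Then $\Omega\cup\{R,\overline R\}$ is non-degenerate for $V\oplus\overline V$. In the resulting quantum group, $V$ and $\overline V$ are conjugate subrepresentations, being the supports of $R$. So the two universal properties give mutually inverse morphisms between the given object and $A_o(V\oplus\overline V,\Omega\cup\{R,\overline R\})$.
\end{remark}

We record the standard rules for braided tensor products of operators. The operation $T\mapsto1\bt T$ preserves products and adjoints, commutes with $T\mapsto T\ot1$, and satisfies $1_Y\bt(1_{Y'}\bt T)=1_{Y\ot Y'}\bt T$. If $T$ is equivariant, then $1\bt T=1\ot T$. Hence an equivariant operator $T=\sum b_i\ot T_i\colon U\ot Y\to U'\ot Y'$ satisfies
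\begin{equation}\label{eq:transport}
(\sigma_{U',V}^*\ot1)(1_V\ot T)(\sigma_{U,V}\ot1)=\sum b_i\ot(1_V\bt T_i).
\end{equation}
Sums, intersections, products and adjoints of stable subspaces are stable. If $\cS$ is stable, so is $\cS\ot1$, and then so is $1\bt\cS$ because the braiding consists of YD-maps. The stable subspaces of $\B(\C,Y)$ are the YD-submodules of $Y$.

\begin{lemma}\label{lem:calculus}
Let $Y,Y'$ be YD-modules, let $\cS\subseteq\B(Y,Y')$ be stable, and let $\cT\subseteq\B(U,U')$ be $H$-stable.
\begin{enumerate}
\item $(\cS\ot1)(1\bt\cT)=(1\bt\cT)(\cS\ot1)$. If $S$ is a YD-map, then $(S\ot1)(1\bt T)=(1\bt T)(S\ot1)$.
\item $\B(Y)\bt\cT=\B(Y)\ot\cT$, and the linear map $S\ot T\mapsto S\bt T$ is a bijection of this space.
\end{enumerate}
\end{lemma}

\begin{proof}
The evaluation $\mathrm{ev}\colon\cT\ot U\to U'$ is equivariant. Naturality of $\sigma$ gives
\begin{equation}\label{eq:ev}
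(1\bt T)\xi=(1\ot\mathrm{ev})(\sigma_{\cT,Y}\ot1)(T\ot\xi)\qquad\text{for }T\in\cT,\ \xi\in Y\ot U.
\end{equation}
If $\sigma_{\cT,Y'}^*(S\ot1)\sigma_{\cT,Y}=\sum m_i\ot S_i$, it follows that
\begin{equation}\label{eq:exchange}
(S\ot1)(1\bt T)=\sum(1\bt m_i(T))(S_i\ot1).
\end{equation}
This and its version for $\cS^*,\cT^*$ prove (1). Equation \eqref{eq:ev} also gives $1\bt\cT\subseteq\B(Y)\ot\cT$. Conversely, write $\sigma_{\cT,Y}^*(y\ot T)=\sum T_i\ot b_iy$ with $b_i\in\B(Y)$. Then $1\ot T=\sum(1\bt T_i)(b_i\ot1)$. With (1), this proves the equality in (2). Bijectivity follows by counting dimensions.
\end{proof}

In particular, $A_k$ is a stable $^*$-algebra.

We are going to describe all intertwiners through internal Hom spaces, as in \cite{Ostrik}. For $Y,Y'\in\Rep G$, let $[Y,Y']\subseteq\B(Y,Y')$ correspond to $(Y'\ot\overline Y)^0$. It is spanned by the operators $T(\eta\ot\cdot)$ for intertwiners $T\colon U\ot Y\to Y'$ with $U\in\Rep H$ and $\eta\in U$. These spaces are closed under composition, adjoints and $T\mapsto T\ot1$. By \eqref{eq:ev}, they are also closed under $T\mapsto1_V\bt T$. By \eqref{eq:fixed},
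\begin{equation}\label{eq:internal}
[U\ot Y,U'\ot Y']=\B(U,U')\ot[Y,Y'],
\end{equation}
and the intertwiners are exactly the equivariant elements of this space.

A \emph{cup} is an operator $1_{V^{i-1}}\bt(w\ot1)\colon V^{k-2}\to V^k$ with $w\in W$. A \emph{cap} is the adjoint of a cup. Write $t^k=t^{\ot k}$.

\begin{proposition}\label{pro:span}
The space $[t^k,t^l]$ is spanned by the operators $CaC'$, where $C$ is a product of cups, $C'$ is a product of caps, and $a\in A_m$ for some $m$. In particular, $[t,t]=A$ and $(t\ot t)^0=W$.
\end{proposition}

\begin{proof}
Let $\cD(k,l)$ be this span. Call cups, caps and the operators $1\bt(a\ot1)$ with $a\in A$ \emph{elementary}. Two elementary operators on disjoint legs may be exchanged, up to linear combinations, by Lemma~\ref{lem:calculus}. An element of $A$ on a leg of a cup or cap is absorbed by it because $A_2W\subseteq W$. A cap applied to both legs of a cup gives a scalar. A cap applied to exactly one leg of a cup gives an element of $\kappa(W,W)$ or $\kappa(W,W)^*$, hence of $A$. These rules show that $\cD(k,l)$ is the span of all products of elementary operators from $V^k$ to $V^l$. So these spaces are stable and closed under composition, adjoints, $T\mapsto T\ot1_V$ and $T\mapsto1_V\bt T$.

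The algebra $[t,t]$ is stable because $\sigma_{U,V}^*([t,t]\ot1)\sigma_{U,V}\subseteq[U\ot t,U\ot t]$. The pair $([t,t],(t\ot t)^0)$ satisfies \eqref{eq:closure}. So it contains $(A,W)$, and $\cD(k,l)\subseteq[t^k,t^l]$.

For the converse, use $\sigma$ to identify each word in the proof of Proposition~\ref{pro:exists} with some $U\ot t^k$. The equivariant elements of the spaces $\B(U,U')\ot\cD(k,l)$ form a $^*$-category that contains the generators of $\Rep G$. It is clearly closed under tensoring with $1_U$ on the left and with $1_t$ on the right. It is closed under tensoring with $1_t$ on the left by \eqref{eq:transport}, and with $1_U$ on the right by stability. So it contains all intertwiners between words. Thus $[t^k,t^l]\subseteq\cD(k,l)$.
\end{proof}

\section{The Temperley--Lieb relations}\label{sec:TL}

The projection $e$ is an intertwiner and a YD-map, and it commutes with $A_2$. The ideal $J=A_2\cap\B(V^2)(1-e)$ of $A_2$ is stable, and $1-p$ is the projection onto the YD-submodule $JV^2$. Hence $p\in Z_2$. By Lemma~\ref{lem:calculus}, all $e_i$ commute with $A_k$, and an element of $Z_m$ placed in consecutive legs belongs to $Z_k$.

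We will often use two facts about partial traces. First, a left partial trace maps $\B(U)\ot A_{k+l}$ into $A_l$ by Lemma~\ref{lem:calculus}(2). If $\phi(T)=R^*(T\ot1)R$ with an equivariant $R$, then $(\mathrm{id}\ot\phi)(S\bt T)=\phi(T)S$. So a right partial trace maps $A_{k+l}$ into $A_k$.

Secondly, $W$ has full supports. So the partial traces of $e$ are invertible, both in $\Rep G$ and among YD-modules. The right partial trace of $(y\ot1)(1\ot e)$ is $y(1\ot g)$, where $g$ is that of $e$. Therefore,
\begin{equation}\label{eq:faithful}
\text{if $(y\ot1)(1\ot e)$ is zero, an intertwiner or a YD-map, then so is $y$.}
\end{equation}
The same holds for $(1\ot y)(e\ot1)$.

\begin{lemma}\label{lem:E}
There is a conditional expectation $E\colon\B(V)\to A$ with $e(b\ot1)e=(E(b)\ot1)e$ for all $b\in\B(V)$.
\end{lemma}

\begin{proof}
Let $R\in V\ot\overline V$ be part of a standard solution of the conjugate equations for $t$. Then $V\ot\overline V$ is the GNS space of the faithful functional $b\mapsto R^*(b\ot1)R$. Its modular group is implemented by the Woronowicz characters of $G$, which preserve the subrepresentation $(t\ot\bar t)^0=(A\ot1)R$. So the modular group preserves $A$. By Takesaki's theorem \cite{Takesaki}, there is a conditional expectation $E$ onto $A$ with $e'(b\ot1)e'=(E(b)\ot1)e'$, where $e'$ is the projection onto $(A\ot1)R$.

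Choose an isometric intertwiner $s\colon t\to\bar t\ot U$ with $U\in\Rep H$. Then $(1\ot s)e=(e'\ot1)(1\ot s)$ by \eqref{eq:fixed}. This transfers the formula from $e'$ to $e$.
\end{proof}

\begin{lemma}\label{lem:colours}
The maps $a\mapsto(a\ot1)p$ and $a\mapsto(1\ot a)p$ are isomorphisms $Z_1\to Z_2p$. The equation $(\alpha\ot1)p=(1\ot\bar\alpha)p$ defines an involution on the colours.
\end{lemma}

\begin{proof}
Both maps are injective because $W$ has full supports. Let $y_1,\dots,y_n$ be the minimal projections of $Z_2p$. The right support $V_j$ of $y_jW$ is a non-zero subrepresentation and YD-submodule. By Lemma~\ref{lem:calculus}(2),
\[
V\ot AV_j=(\B(V)\ot A)y_jW=(\B(V)\ot1)(1\bt A)y_jW=V\ot V_j.
\]
So the projection onto $V_j$ belongs to $Z_1$. For $i\ne j$ and $b\in\B(V)$, Lemma~\ref{lem:E} gives $y_ie(b\ot1)ey_j=0$. Hence $V_i\perp V_j$. Thus $n\le\dim Z_1$, and both maps are bijective.

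Let $\alpha t$ be the subrepresentation on $\alpha V$. Then $\beta=\bar\alpha$ if and only if $(\alpha t\ot\beta t)^0\ne0$. This means that $\alpha t\ot\beta t\ot U$ contains the trivial representation for some $U\in\Rep H$. Then so does $\beta t\ot U\ot\alpha t\cong\beta t\ot\alpha t\ot U$, by Frobenius reciprocity. So $\alpha=\bar\beta$.
\end{proof}

Let $\Tr$ be the categorical trace of $\Rep G$. It is positive and faithful.

\begin{proposition}\label{pro:TL}
The parameters are finite and satisfy $\delta_\alpha=\delta_{\bar\alpha}$. Put $x=\sum_\alpha\delta_\alpha^{-2}(\alpha\ot1)p$, and let $x_i$ be its copy on the legs $i,i+1$. Then
\begin{equation}\label{eq:TL}
e_2e_1e_2=x_1e_2,\qquad e_1e_2e_1=x_2e_1.
\end{equation}
For all equivariant $y\in\B(U)\ot A_k$,
\begin{equation}\label{eq:Markov}
\Tr(ye_i)=\Tr(yx_i).
\end{equation}
\end{proposition}

\begin{proof}
We first define $x=(\mathrm{id}\ot E)(e)\in\B(V)\ot A$. Then $e_2e_1e_2=x_1e_2$ by Lemma~\ref{lem:E}. The map
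\[
\chi\colon\B(V)\ot A\to\B(V\ot W),\qquad y\mapsto(y\ot1)|_{V\ot W},
\]
is an injective $^*$-homomorphism by \eqref{eq:faithful}. It maps $S\bt a$ to $S\bt(a\ot1)|_W$. Let $A_W=(A\ot1)|_W$. Then $\chi(x)\in\B(V)\bt A_W$. Since $\chi(x)$ is the restriction of $e_2e_1e_2$, it also belongs to $[t\ot W,t\ot W]$. This space contains $A\bt\B(W)$, and it has the same dimension by \eqref{eq:internal} and $t\ot W\cong W\ot t$. So Lemma~\ref{lem:calculus}(2) gives
\[
\chi(x)\in(\B(V)\bt A_W)\cap(A\bt\B(W))=A\bt A_W=\chi(A_2).
\]
Thus $x\in A_2$. It is central because $e_2e_1e_2$ commutes with $A_3$, and it is a YD-map by \eqref{eq:faithful}. For a projection $y\in Z_2$, the conditions $yx=0$, $y_1e_1e_2=0$ and $ye=0$ are equivalent by \eqref{eq:faithful}. So $x$ is positive and invertible in $Z_2p$. Lemma~\ref{lem:colours} and the definition of $\delta_\alpha$ now give the asserted formula for $x$.

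By taking partial traces, we reduce \eqref{eq:Markov} to equivariant $y\in A_2$. Let $g\in A$ be the right partial trace of $e$, and let $y'=(1\ot g^{-1})y\in A_2$. Since $y'_1$ commutes with $e_2$,
\[
\Tr(ye)=\Tr(y'_1e_1e_2)=\Tr(y'_1e_2e_1e_2)=\Tr(y'_1x_1e_2)=\Tr(yx).
\]

Finally, let $Q=(\alpha\ot1\ot1)p_1p_2\in Z_3$. It is non-zero because $Qe_2\ne0$ by \eqref{eq:faithful}. The operator $v=\delta_\alpha Qe_1e_2$ satisfies $v^*v=Qe_2$ and $vv^*\le Qe_1$. By \eqref{eq:Markov},
\[
\delta_{\bar\alpha}^{-2}\Tr(Q)=\Tr(Qe_2)=\Tr(vv^*)\le\Tr(Qe_1)=\delta_\alpha^{-2}\Tr(Q).
\]
Exchanging $\alpha$ and $\bar\alpha$ shows that this is an equality. So $\delta_\alpha=\delta_{\bar\alpha}$ and $vv^*=Qe_1$. Summing over $\alpha$ gives the second relation in \eqref{eq:TL}.
\end{proof}

Now we define the operations on modules. For $N=(U,P)\in\cM_k$, let $\la N\ra=P(U\ot V^k)$. This is a subrepresentation of $U\ot t^k$, and the $e_i$ act on it naturally in $N$. Let
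\[
\iota_i\colon W\ot V^{k-2}\to V^k,\qquad w\ot\xi\mapsto(1_{V^{i-1}}\bt(w\ot1))\xi.
\]
This is an isometric intertwiner and YD-map with range $e_iV^k$. By the rules in the proof of Proposition~\ref{pro:span}, $\gamma_i(a)=\iota_i^*a\iota_i$ defines a $^*$-homomorphism $A_k\to\B(W)\ot A_{k-2}$, and $\iota_{i+1}^*\iota_i\in\B(W)\ot A_{k-2}$. For $N'=(U',P')\in\cM_l$, let $\Sigma=1\ot\sigma_{U',V^k}\ot1$ and put
\begin{equation}\label{eq:operations}
c_iN=(U\ot W,(\mathrm{id}\ot\gamma_i)P),\qquad N\bt N'=(U\ot U',\Sigma^*(P\ot P')\Sigma).
\end{equation}
The second pair belongs to $\cM_{k+l}$ by \eqref{eq:transport} and the stability of $A_k$. We have $\la c_iN\ra\cong e_i\la N\ra$ and $\la N\bt N'\ra\cong\la N\ra\ot\la N'\ra$. The map $\iota_i$ intertwines the copies of $e$, $p$ and the colours that do not touch the legs $i,i+1$ with their renumbered copies on $V^{k-2}$. If $p_i$ acts on $N$ by zero, then $c_iN=0$.

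\begin{lemma}\label{lem:contract}
Let $N$ be homogeneous with a run of length $n\ge3$. The contractions of $N$ inside this run are all isomorphic. They are homogeneous and have the same runs as $N$, except that this run has length $n-2$.
\end{lemma}

\begin{proof}
If the legs $i,i+1,i+2$ lie in the run and $\delta$ is its parameter, then $\delta\iota_{i+1}^*\iota_i$ induces a unitary $c_iN\to c_{i+1}N$ by \eqref{eq:TL}. Contract the first two legs of the run. All colours and links are then as asserted, except possibly at the left end of the shortened run. Contracting the last two legs instead shows that there is no link at the left end.
\end{proof}

Let $\TL_n(\delta)$ be the $^*$-algebra generated by projections $e_1,\dots,e_{n-1}$ with $e_ie_{i\pm1}e_i=\delta^{-2}e_i$ and $e_ie_j=e_je_i$ for $|i-j|\ge2$. We need the following known facts (see \cite{Jones,GHJ,GW}).
\begin{enumerate}
\item[(T1)] The algebra is spanned by commutators and by products of distinct, pairwise non-adjacent generators. The Markov trace is the trace with value $\delta^{-2m}$ on each such product of $m$ generators.
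\item[(T2)] For $\delta>0$, the Markov trace is positive for all $n$ if and only if $\delta\ge2$ or $\delta=2\cos(\pi/(\ell+2))$ with an integer $\ell\ge1$. Put $\ell=\infty$ in the first case. Let $\mathcal J_n(\delta)$ be the quotient $\mathrm C^*$-algebra on which the trace is faithful.
\item[(T3)] The Jones--Wenzl projection $f_n=1-\bigvee e_i\in\mathcal J_n(\delta)$ is non-zero if and only if $n\le\ell$. For $1\le n\le\ell$, the projections $f_n-f_{n+1}$ and $f_{n-1}e_n$ are equivalent in $\mathcal J_{n+1}(\delta)$.
\item[(T4)] For $a,b\le\ell$, the projection $f_a\ot f_b\in\mathcal J_{a+b}(\delta)$ is an orthogonal sum of projections equivalent to $e^{\ot j}\ot f_{a+b-2j}$, one for each $j$ with $\max(0,a+b-\ell)\le j\le\min(a,b)$.
\end{enumerate}

\begin{proposition}\label{pro:Jones}
Each $\delta_\alpha$ is one of the numbers in \textup{(T2)}. If $N$ is homogeneous with runs of lengths $n_j$ and parameters $\delta_j$, then the $e_i$ generate a copy of $\bigotimes_j\mathcal J_{n_j}(\delta_j)$ on $\la N\ra$.
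\end{proposition}

\begin{proof}
The $e_i$ between different runs vanish on $\la N\ra$. By \eqref{eq:TL}, the others define a representation of $\bigotimes\TL_{n_j}(\delta_j)$. By \eqref{eq:Markov}, contracting two linked legs of parameter $\delta$ multiplies the quantum dimension by $\delta^{-2}$. Apply this repeatedly to disjoint pairs of linked legs. Then (T1) shows that the normalised trace $\Tr$ restricts to the product of the Markov traces.

Let $Q_n=(\alpha\ot1)p_1\dotsm p_{n-1}$. Since $Q_{n+1}e_n=(Q_n\ot1)e_n$, all $Q_n$ are non-zero by \eqref{eq:faithful}. So $(\C,Q_n)$ is a module with a single run of length $n$, and (T2) applies to $\delta_\alpha$. The last assertion follows because $\Tr$ is faithful.
\end{proof}

\section{The fusion rules}\label{sec:fusion}

We begin with Theorem~\ref{the:parameter}. Most of the values in (T2) will be excluded by comparing $\Tr$ with the ordinary trace $\tr$. This needs the following lemma, which is related to the equality of the two partial traces of a unitary R-matrix proved by Conti and Lechner \cite{CL}.

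\begin{lemma}\label{lem:Kac}
In the category of YD-modules, the vectors $\sum v_i\ot\bar v_i$ and $\sum\bar v_i\ot v_i$, for an orthonormal basis $(v_i)$, are standard solutions of the conjugate equations.
\end{lemma}

\begin{proof}
This category is $\Rep K$ for a compact quantum group $K$. We must show that the Woronowicz operator $\rho$ of each irreducible $Y\in\Rep K$ is $1$. The operators $\mathrm{flip}\circ\sigma_{U,Y}$ for $U\in\Rep K$ define a $^*$-representation of $\Pol(K)$ on $Y$. Every finite-dimensional $^*$-representation factors through the maximal quotient of Kac type \cite[Appendix]{Soltan}, so it is invariant under the square of the antipode. For $\sigma=\sigma_{Y,Y}$, this means that $\sigma(\rho\ot1)=(1\ot\rho)\sigma$. Hence $\tr(\sigma(\rho^m\ot\rho^n))$ depends only on $m+n$.

Both categorical partial traces of $\sigma$ equal the twist $\theta\ne0$ of $Y$. After replacing $\rho$ by $\rho^{-1}$ if necessary, this says that
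\[
\tr(\sigma(b\ot\rho))=\theta\tr(b)=\tr(\sigma(\rho^{-1}\ot b))\qquad\text{for }b\in\B(Y).
\]
So $\tr(\rho^{m-1})=\tr(\rho^{m+1})$ for all $m$. Then $\tr((\rho-\rho^{-1})^2)=0$, and $\rho=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:parameter}]
Let $x'$ be the image of $e$ under the $\tr$-preserving conditional expectation $\B(V^2)\to A_2$. It is central because $e$ commutes with $A_2$. By Lemma~\ref{lem:Kac}, this expectation is the orthogonal projection onto a YD-submodule of $V^2\ot\overline{V^2}$. So $x'$ is a YD-map, and $x'\in Z_2p$. Thus
\[
x'=\sum_\alpha s_\alpha(\alpha\ot1)p,\qquad s_\alpha=\frac{\tr((\alpha\ot1)e)}{\tr((\alpha\ot1)p)}\in\mathbb Q.
\]
By Lemma~\ref{lem:Kac}, our facts about partial traces apply to $\tr$. Hence $\tr(ye_i)=\tr(yx'_i)$ for $y\in\B(U)\ot A_k$. The projections $Q_3e_1$ and $Q_3e_2$ have the same rank, so $s_\alpha=s_{\bar\alpha}$. Call this number $s$.

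Suppose that $\delta_\alpha=2\cos(\pi/(\ell+2))$. Let $\tau$ be the normalised ordinary trace on the copy of $\mathcal J_{\ell+1}(\delta_\alpha)$ that acts on $Q_{\ell+1}V^{\ell+1}$. As in Proposition~\ref{pro:Jones}, it has the value $s^m$ on a product of $m$ non-adjacent generators. Then (T1) gives $\tau(f_{n-1}e_n)=s\tau(f_{n-1})$. By (T3), the numbers $h_n=s^{-n/2}\tau(f_n)$ satisfy
\[
h_{n-1}+h_{n+1}=s^{-1/2}h_n,\quad h_n>0\qquad(0\le n\le\ell),
\]
with $h_{-1}=h_{\ell+1}=0$. So $s^{-1/2}$ is the Perron--Frobenius eigenvalue of the path with $\ell+1$ vertices, which is $\delta_\alpha$. Thus $\delta_\alpha^2$ is a rational algebraic integer, and $\delta_\alpha^2\in\{1,2,3\}$.

For trivial $H$, the space $V=\C$ gives the parameter $1$, and $\mathrm{SU}_q(2)$ for $0<q\le1$ gives $q+q^{-1}$. The two remaining values occur in Example~\ref{exa:cyclic}.
\end{proof}

So the number $\ell$ in (T2) is the level defined in the introduction.

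\begin{proof}[Proof of Theorem~\ref{the:fusion}]
For homogeneous $N$, the projection $f_k$ acts on $\la N\ra$ as the product of the Jones--Wenzl projections of the runs. By Proposition~\ref{pro:Jones} and (T3), $r(N)\ne0$ if and only if $N$ is admissible.

The projections $f_k$ annihilate all cups. So Proposition~\ref{pro:span} shows that $f_l[t^k,t^l]f_k$ is zero for $k\ne l$ and equals $A_kf_k$ for $k=l$. Multiplication by $f_k$ is an equivariant surjection from $\B(U,U')\ot A_k$ to $\B(U,U')\ot A_kf_k$, so it is surjective on equivariant elements. Thus the functors $r\colon\cM_k\to\Rep G$ are full, and there are no non-zero intertwiners between their images for different $k$. Hence the admissible simple modules give pairwise inequivalent irreducible representations.

Any irreducible representation embeds in some $U\ot t^k$. Choose $k$ minimal. Each $e_i$ vanishes on the image because $e_i(U\ot t^k)\cong U\ot W\ot t^{k-2}$. So the image lies in $r(U,1)$, and it is equivalent to $r(N)$ for a simple summand $N$ of $(U,1)$.

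It remains to prove \eqref{eq:fusion}. Its left side is $(f_k\ot f_l)\la N\bt N'\ra$. More generally, let $K\in\cM_{k+l}$ be a module on which all colours and all $p_i$ with $i\ne k$ act by scalars. Form runs separately in the first $k$ and in the last $l$ legs, and assume that none is longer than its level. Define $K_j$ and $K'_j$ from $K_0=K$ and these runs. We prove
\[
(f_k\ot f_l)\la K\ra\cong\bigoplus_jr(K_j')
\]
by induction on $k+l$. This is clear if $k=0$ or $l=0$. Both sides are additive in $K$, so we may assume that $p_k$ acts by a scalar. If it acts by $0$, then $e_k$ vanishes on $\la K\ra$ and $K_1=0$. Then both sides are $r(K)$.

Let $p_k$ act by $1$. Then $K$ has a run of some level $\ell$ with $a\ge1$ legs among the first $k$ and $b\ge1$ legs among the last $l$. Apply (T4) to this run. The partial isometries involved commute with the Jones--Wenzl projections of the other runs. So $(f_k\ot f_l)\la K\ra$ is the direct sum of representations $X_j$ for $\max(0,a+b-\ell)\le j\le\min(a,b)$. Here $X_j$ is cut out of $\la K\ra$ by $e^{\ot j}\ot f_{a+b-2j}$ on this run and by the Jones--Wenzl projections on the other runs. Let $L_j$ be obtained from $K$ by contracting $j$ times at the left end of the run. Lemma~\ref{lem:contract} gives $L_j\cong K_j$; if the run has shrunk to two legs, the last contraction involves no choice.

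If $2j<a+b$, then the same lemma describes the runs of $L_j$ and gives $X_j\cong r(L_j)\cong r(K_j)$. If $j<\min(a,b)$, then $p_{k-j}$ acts on $K_j$ by $1$, and $a_j+b_j=a+b-j$. So $K'_j$ is $K_j$ for $j\ge a+b-\ell$ and zero otherwise. This matches the range of $j$ above.

The index $j=\min(a,b)$ always belongs to that range. Suppose $a\ne b$. Then either $j=\min(k,l)$, or exactly one of the legs $k-j$ and $k-j+1$ of $K_j$ lies in the shortened run. In the second case $p_{k-j}$ acts by $0$. In both cases $K'_j=K_j$, and there are no further non-zero terms. Suppose $a=b$. Then the whole run has been contracted, and
\[
X_a\cong(f_{k-a}\ot f_{l-a})\la K_a\ra.
\]
The runs on either side of $K_a$ are the remaining runs of $K$. So the induction hypothesis gives $X_a\cong\bigoplus_{j\ge a}r(K_j')$.
\end{proof}

\begin{example}\label{exa:cyclic}
Let $H=\Z/n$ with $n\ge2$, and let $\zeta=\exp(2\pi\mathrm i/n)$. Let $V$ have an orthonormal basis $v_j$ of degrees $j\in\Z/n$. Let $\sigma(u\ot v_j)=\zeta^{-mj}v_j\ot u$ for $u$ of degree $m$. Define
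\[
Sv_j=v_{j+1},\qquad\omega_0=\sum_j\exp\bigl(\pi\mathrm i(n+1)j^2/n\bigr)\,v_j\ot v_{-j},\qquad\omega=((2+S)\ot1)\omega_0.
\]
The vector $\omega$ is non-degenerate. For $\Omega=\{\omega\}$, the space $W$ contains the homogeneous vectors $\omega_0$ and $(S\ot1)\omega_0$. We compute $\kappa(\omega_0,\omega_0)=1$ and $\kappa((S\ot1)\omega_0,\omega_0)=S^*$. Since $(1\bt S)(v_i\ot v_j)=\zeta^{-i}v_i\ot v_{j+1}$, the vector $(1\bt S)\omega_0$ is a multiple of $(S\ot1)\omega_0$. It follows that $A=\C[S]$ and that the vectors $n^{-1/2}(S^j\ot1)\omega_0$ form an orthonormal basis of $W$.

There is a single colour, $A_2$ is a full matrix algebra, and $p=1$. In our basis of $W$, each entry of $\Theta=\iota_1^*\iota_2\in\B(W)\ot A$ is $1/n$ times a unitary. Since $\Theta^*\Theta=\delta^{-2}$, we get $\delta=\sqrt n$.

The algebra $A_k$ is generated by $k$ unitaries $S_i$ of order $n$ and degree $1$ with $S_iS_j=\zeta S_jS_i$ for $i<j$. For even $k$, it is a full matrix algebra, and $\cM_k$ has $n$ simple objects. For odd $k$, it has $n$ blocks that are permuted cyclically by $H$, and $\cM_k$ has one simple object. In both cases, $\dim\la N\ra=n^{\lceil k/2\rceil}$ for simple $N$.

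For $n=2$, Theorem~\ref{the:fusion} gives four characters and one irreducible representation of dimension $2$. The algebra $\Pol(G)$ is not commutative because $zt_{01}=-t_{01}z$. So it is the Kac--Paljutkin algebra, the only semisimple Hopf algebra of dimension $8$ that is neither commutative nor cocommutative \cite{Masuoka}. That this algebra is a bosonisation over $\Z/2$ is known \cite{SW}. For $n=3$, we get six characters, three irreducible representations of dimension $2$ and two of dimension $3$. So $\Pol(G)$ has dimension $36$. For $n\ge4$, it is infinite-dimensional.
\end{example}

\section{The representation category}\label{sec:category}

The proof of Theorem~\ref{the:equivalence} needs one more commutant computation.

\begin{lemma}\label{lem:commutant}
Let $y\in\B(W)\ot A$ be a YD-map that commutes with $\gamma_1(A_3)$. Then $y=\gamma_1(1\ot y')$ for some $y'\in Z_2$.
\end{lemma}

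\begin{proof}
For $b_i\in\B(V)$, the positive matrix $(E(b_i^*b_j)\ot1\ot1)_{i,j}$ of operators on $W\ot V$ commutes with $y$. By Lemma~\ref{lem:E}, the rule
\[
(b\ot1\ot1)\xi\mapsto(b\ot1\ot1)y\xi,\qquad b\in\B(V),\ \xi\in W\ot V,
\]
therefore defines an operator on $V^3$. It commutes with $\B(V)\ot1\ot1$, so it has the form $1\ot y'$. By the left version of \eqref{eq:faithful}, $y'$ is an intertwiner and a YD-map.

Let $U=(\bar t\ot t)^0$, and let $R\in V\ot\overline V$ and $\overline R\in\overline V\ot V$ solve the conjugate equations for $t$. The operator $1\ot y'$ preserves $W\ot V$. By Proposition~\ref{pro:exists} and \eqref{eq:fixed}, $1_{\overline V}\ot y'$ then preserves $U\ot V$. So we get intertwiners
\[
T_1=(R^*\ot1)|_{V\ot U}\colon t\ot U\to t,\qquad T_2=(1\ot y')(\overline R\ot1)\colon t\to U\ot t
\]
with $y'=(T_1\ot1)(1\ot T_2)$. Now $T_1\sigma_{U,V}\in U^*\ot A$ by \eqref{eq:internal}, and $(\sigma_{U,V}^*\ot1)(1\ot T_2)\in U\ot(1\bt A)$ by \eqref{eq:transport}. Thus $y'\in A_2$.

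The commutators of $y'$ with $A_2$ form an $H$-stable space $\cT$, and $1\bt\cT$ vanishes on $W\ot V$. By Lemma~\ref{lem:calculus}(2), so does $1\ot\cT$. Hence $\cT=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:equivalence}]
Identify $(A,W)$ with $(A',W')$. The rules in the proof of Proposition~\ref{pro:span} use only the $^*$-algebra $A$, the Hilbert space $W$ with its $A_2$-action, the relations \eqref{eq:exchange} and $\kappa$. All of these except $\kappa$ agree for the two data. So the algebras $A_k$, the projection $p$ and the maps $\gamma_i$ agree as well.

Let $\Theta=\iota_1^*\iota_2\in\B(W)\ot A$, and define $\Theta'$ in the same way for the second datum. Their matrix entries are the values of the two maps $\kappa$. Both are YD-maps and intertwine $\gamma_2$ with $\gamma_1$. In particular, $\Theta=\gamma_1(p_2)\Theta$ and $\Theta'=\Theta'\gamma_2(p_1)$. Lemma~\ref{lem:commutant} gives $\Theta'\Theta^*=\gamma_1(1\ot y')$ with $y'\in Z_2$. Since $\Theta^*\Theta=\gamma_2(x_1)$, we get
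\[
\Theta'=\Theta'\Theta^*\Theta\gamma_2(x_1^{-1})=\gamma_1\bigl((1\ot y'p)x_1^{-1}\bigr)\Theta,
\]
where $x$ is inverted in $Z_2p$. By Lemma~\ref{lem:colours}, this is $\gamma_1(\lambda\ot1\ot1)\Theta$ for some $\lambda=\sum\lambda_\alpha\alpha\in Z_1$. This proves the formula for $\kappa$. Taking norms gives $|\lambda_\alpha|=\delta_\alpha/\delta'_\alpha$.

Let $W_\alpha=(\alpha\ot1)W$. For $w_1,w_2,w_4\in W_\alpha$ and $w_3\in W_{\bar\alpha}$, consider the scalar
\[
D=(w_1^*\bt w_2^*)(1_V\bt(w_3\ot1_V))w_4
\]
and its counterpart $D'$. We may cancel the cup $w_3$ against either cap. The left cap produces one factor $\kappa(w,w_3)$ with $w\in W_\alpha$, and the right cap produces one factor $\kappa(w_3,w_2)^*$. So $D'=\lambda_\alpha D=\overline{\lambda_{\bar\alpha}}D$. The vectors $(1\bt(w\ot1))w'$ with $w,w'\in W$ span the fixed vectors in $e_2V^4$. Their span thus contains the range of $e_2e_1e_3$. Now $Q_4e_1e_3e_2e_1e_3=\delta_\alpha^{-2}Q_4e_1e_3\ne0$ by Proposition~\ref{pro:Jones}. So some $D$ is non-zero, and $\lambda_\alpha=\overline{\lambda_{\bar\alpha}}$.

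Assume (1). The objects $A$ and $W$ represent the functors $U\mapsto\Mor(U\ot t,t)$ and $U\mapsto\Mor(U,t\ot t)$ on $\Rep H$. All their structure, including $\kappa$, is built from the evaluation $A\ot t\to t$, the inclusion $W\to t\ot t$, the maps $\sigma$ and morphisms of $\Rep H$. So the equivalence induces an isomorphism with $\lambda=1$. This implies (2).

Assume (2). For each pair $\alpha\ne\bar\alpha$, multiply $\psi$ on one of $W_\alpha$, $W_{\bar\alpha}$ by a suitable phase. This arranges $\lambda=1$. A formal linear combination of products of elementary operators now defines operators $S\in[t^k,t^l]$ and $S'\in[t'^k,t'^l]$. If $k=l=0$, then $S=S'$ because the two sets of rules agree.

In general, suppose that $S=0$. Let $\xi'\in V'^{2k}$ be a product of cups. Then $\|(S'\ot1)\xi'\|^2$ is an expression with $k=l=0$, so it vanishes. The vectors $\xi'$ span $(t'^k\ot t'^k)^0$. This space has full left support because the conjugate of $t'^k$ embeds in some $t'^k\ot U$. Hence $S'=0$. By symmetry, $S\mapsto S'$ is a well-defined linear bijection $[t^k,t^l]\to[t'^k,t'^l]$. It respects products, adjoints, $S\mapsto S\ot1$, $S\mapsto1\bt S$, the action of $H$ and the maps $S\mapsto\sigma^*(S\ot1)\sigma$. By \eqref{eq:internal} and \eqref{eq:transport}, these determine the intertwiners between words and their tensor products. Completing under direct sums and subobjects gives (1).
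\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:circle}]
We first simplify the data. Since $\T$ is connected, it preserves each matrix block of $A$ and acts on it by inner automorphisms. Let $I$ be the set of blocks. Choose homogeneous matrix units in each block $\alpha$, and let $t_\alpha$ on $V_\alpha$ be the subrepresentation given by one diagonal unit. By \eqref{eq:internal}, the representations $z^m\ot t_\alpha$ are irreducible and pairwise inequivalent, and $t$ is a direct sum of such representations. Proposition~\ref{pro:exists} gives $\overline{t_\alpha}\cong z^{-d_\alpha}\ot t_{\bar\alpha}$ for an involution of $I$ and integers $d_\alpha=d_{\bar\alpha}$. After tensoring the $t_\alpha$ with powers of $z$, the $d_\alpha$ are as stated. The space $(t_\alpha\ot t_\beta)^0$ vanishes unless $\beta=\bar\alpha$. In that case, it is spanned by a non-degenerate unit vector $\omega_\alpha$ of degree $d_\alpha$.

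We claim that the datum $(\bigoplus V_\alpha,\{\omega_\alpha\})$ defines the same quantum group. Its universal property gives a morphism in one direction. In the new quantum group, each $V_\alpha$ is a subrepresentation, being a support of $\omega_\alpha$. So the decomposition of $t$ above defines a YD-representation on $V$. This fixes $W$, because $W$ is spanned by vectors obtained from the $\omega_\alpha$ by tensoring with characters and applying $\sigma$. This gives the inverse morphism.

For the new datum, $A=\C^I$, $W=\bigoplus\C\omega_\alpha$ and $p=\sum\alpha\ot\bar\alpha$. By \eqref{eq:Markov}, the parameter $\delta_\alpha$ is the quantum dimension of $t_\alpha$. It is $1$ if $\dim t_\alpha=1$, and at least $2$ otherwise. A simple object of $\cM_k$ is a character $z^m$ together with a word of length $k$. Exterior products concatenate words. A contraction deletes a subword $\alpha\bar\alpha$ and adds $d_\alpha$ to $m$. So (1) follows from Theorem~\ref{the:fusion}.

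Suppose that two quantum groups have the same three multisets, and match their sets $I$ accordingly. Multiplying $\sigma_{z,V_\alpha}$ by a phase does not change the quantum group. If $d_\alpha=1$, we multiply it by a square root of $\zeta$. Then $\sigma_{z,W}$ is the flip, so the two pairs $(A,W)$ are isomorphic. If $\alpha=\bar\alpha$ and $d_\alpha=0$, then $\kappa(\omega_\alpha,\omega_\alpha)=\varepsilon_\alpha\delta_\alpha^{-1}\alpha$, so that $\lambda_\alpha=1$. If $d_\alpha=1$, then $\lambda_\alpha=\pm1$. Taking the other square root changes the sign of $\kappa(\omega_\alpha,\omega_\alpha)$, so we may arrange $\lambda_\alpha=1$. Theorem~\ref{the:equivalence} now gives a monoidal equivalence.

Conversely, we recover the multisets from the monoidal category. Call a letter \emph{small} if $\delta_\alpha=1$ and \emph{large} otherwise. By (1), the conjugate of $Y=r(m,x)$ is $r(-m-d(x),\bar x)$. The number of irreducible summands of $Y\ot\overline Y$ is one more than the number of large letters in $x$. So the group $\Gamma$ of invertible objects consists of the $r(m,x)$ with only small letters. The $\Gamma$-double cosets of those $Y$ with exactly two summands correspond to the large letters. Such a double coset determines $\delta_\alpha$, and conjugation induces the involution. It contains a self-conjugate object if and only if $\alpha=\bar\alpha$ and $d_\alpha=0$. Its self-conjugate objects are then the $g\ot t_\alpha\ot g^{-1}$ with $g\in\Gamma$, and they all have the sign $\varepsilon_\alpha$. This recovers the contribution of the large letters.

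For small letters, any sign $\varepsilon_\alpha$ is $1$, so we only have to count the letters of the three types. If $I$ is a single orbit of small letters, then all irreducible objects are invertible, and $\Gamma$ is $\Z\times\Z/2$, $\Z$ or $\Z^2$ according to the type. In all other cases, there is a non-invertible irreducible object or $\Gamma$ is not Abelian. Then (1) shows that $\la z\ra$ is the group of invertible objects that are central in the fusion ring. The quotient $\Gamma/\la z\ra$ is a free product with one factor $\Z$ for each pair $\alpha\ne\bar\alpha$ of small letters and one factor $\Z/2$ for each small letter $\alpha=\bar\alpha$. The rank of its abelianisation counts the pairs. Its conjugacy classes of elements of order two correspond to the letters $\alpha=\bar\alpha$. Such a class lifts to an element of order two in $\Gamma$ if and only if $d_\alpha=0$. This determines all three multisets.
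\end{proof}

\end{document}
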